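# Exceptional Points of Every Rank on Conformal Interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show, in a large-level expansion, that conformal interfaces between non-unitary rational CFTs carry logarithmic multiplets of every rank at real points of a compact defect conformal manifold. For interfaces between $\mathfrak{osp}(1|2n)$ cosets of level $k$, we derive the Hamiltonian of the light interface operators through order $1/k^2$, on the whole manifold. This gives a closed form for the large-level counterpart of a rank-two collision recently found numerically. Two moduli suffice for a rank-three collision. For each $r\ge2$, an explicit construction with $n=r$ merges $r$ operators into one Jordan block, with $r$-th-root splitting and a $\log^{r-1}$ term in a bulk two-point function. Higher orders in $1/k$ shift these collisions but cannot remove them.

---

*Introduction.—* Logarithms enter a scale-invariant correlator when the dilatation operator has a Jordan block, and a block of rank $r$ allows powers up to $\log^{r-1}$ [1,2]. In a family of theories, such a block forms at an exceptional point (EP), where $r$ eigenvalues and their eigenvectors merge [3]. Chen recently observed that this can happen on an interface while both bulk theories remain fixed and rational [4]. Along an exactly marginal deformation by a phantom current [5], two interface operators meet and form a logarithmic pair. The evidence consists of numerical fits in two models. Ref. [4] asks whether several moduli can merge three or more operators, and how the operators transform around such collisions.

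In this Letter, we answer both questions analytically at large level. The interface spectrum splits into sectors, each describing two Wilson lines made from differently rotated currents. These lines are weakly coupled at large level, however large the moduli are. Their lowest states are governed by a finite matrix, which we compute. We use it to solve the rank-two collision and to locate a rank-three collision on a two-dimensional conformal manifold. Our main result is that *every rank occurs*, at real moduli and with a single Jordan block.

*Interfaces as pairs of Wilson lines.—* Let $\mathfrak g=\mathfrak{osp}(1|2n)$. Its even roots are $\pm2\epsilon_i$ and $\pm\epsilon_i\pm\epsilon_j$, and its odd roots are $\pm\epsilon_i$. We normalize $(\epsilon_i,\epsilon_j)=\frac12\delta_{ij}$, so that $h^\vee=n+\frac12$. The current algebra is rational at positive integer level [6]. For such levels $k_1,\dots,k_N$, set
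$$k=\sum_sk_s,\qquad p_s=k_s/k,\qquad \kappa=k+h^\vee .$$
The two bulk theories and the extension of their folded product are
$$\mathcal T_L=\frac{\widehat{\mathfrak g}_k}{\widehat{\mathfrak u}(1)^n},\qquad \mathcal T_R=\frac{\bigotimes_s\widehat{\mathfrak g}_{k_s}}{\widehat{\mathfrak g}_k},\qquad \mathcal T_B=\frac{\bigotimes_s\widehat{\mathfrak g}_{k_s}}{\widehat{\mathfrak u}(1)^n}.\tag{1}$$
The main model of Ref. [4] has $n=1$, $N=2$ and $k_1=k_2=1$.

The spin-one phantom currents are the relative Cartan currents. They generate operators $U_\theta$, which multiply a state of weights $\nu_s\in\mathbb Z^n$ by $\exp(\mathrm i\sum_s\nu_s\cdot\theta_s)$. The real angles $\theta_s$, subject to $\sum_sk_s\theta_s=0$, span a torus of dimension $n(N-1)$. A common shift of the $\theta_s$ only conjugates the matrices below, so we may ignore the constraint.

The root and weight lattices of $\mathfrak g$ coincide. There are thus no field identifications, and we use the standard factorized coset modular data. Let $S$ and $S^B$ be the modular matrices of $\widehat{\mathfrak g}_k$ and $\mathcal T_B$. In a $\mathcal T_B$-module $\mu$, let $P_\Lambda$ project onto the part with $\widehat{\mathfrak g}_k$ label $\Lambda$. Viewing closed-channel states as operators on $\mu$, the interface of Refs. [4,7,8] is
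$$|\mathcal I_\theta\rangle=\sum_{\mu,\Lambda}\frac{\sqrt{S^B_{0\mu}}}{S_{0\Lambda}}\;P_\Lambda U_\theta P_\Lambda\Big|_\mu .\tag{2}$$

Now introduce the Verlinde lines $\mathcal L_\Lambda=\sum_{\Lambda'}(S_{\Lambda\Lambda'}/S_{0\Lambda'})P_{\Lambda'}$. Orthogonality of $S$ gives
$$\sum_\Lambda\mathcal L_\Lambda\otimes\mathcal L_\Lambda=\sum_\Lambda S_{0\Lambda}^{-2}\,P_\Lambda\otimes P_\Lambda .$$
The self-annulus of Eq. (2) is therefore exactly $\sum_\Lambda Z_\Lambda$, where
$$Z_\Lambda=\sum_\mu S^B_{0\mu}\operatorname{Tr}_\mu\!\left(\mathcal L_\Lambda\,U_\theta^{-1}\mathcal L_\Lambda U_\theta\,\tilde q^{\,L_0-c/24}\right).\tag{3}$$
In the open channel, $Z_\Lambda$ counts states in the vacuum sector of $\mathcal T_B$ with two lines running along the time direction.

The line $\mathcal L_\Lambda$ is a Wilson line of the diagonal current $J=\sum_sJ^{(s)}$, with coupling of order $1/k$, in the representation $V$ of highest weight $\Lambda$ [9]. The perturbative form of this statement uses only the current OPE, so it applies to $\mathfrak g$ with graded signs. The second line is built from $J'=U_\theta^{-1}JU_\theta$. The mixed propagator $\langle J'J\rangle$ equals $\langle JJ\rangle$ times an overlap matrix $M$ on $\mathfrak g$. This matrix is the identity on the Cartan subalgebra $\mathfrak h$, and on the root $\alpha$ it is
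$$M_\alpha=\sum_sp_s\,e^{\mathrm i\alpha\cdot\theta_s}.\tag{4}$$

*The boundary Hamiltonian.—* Every connected correlator of $J$ and $J'$ is linear in the levels. A connected cluster of $m$ currents attached to the lines therefore costs $k^{1-m}$, for all real $\theta$.

At $k=\infty$ with $V$ fixed, the lines reduce to two free spins. The lowest states of the sector $\Lambda$ then form the neutral subspace
$$\mathcal E=\operatorname{End}(V)_0 ,$$
consisting of the weight-preserving maps of $V$. All other states of the sector lie at least one unit higher. Degenerate perturbation theory in $1/k$ thus defines a finite matrix $H(\theta)$, the restriction of the open-channel $L_0$ to these light states. Being lowest in their sector, they are Virasoro primaries.

We make the assumption customary at weak coupling: the $1/k$ series are asymptotic to the finite-$k$ quantities and to their first $\theta$-derivatives, locally uniformly in $\theta$ and $p_s$. Our statements about all sufficiently large $k$ rest on this assumption. Without it, they hold order by order in $1/k$.

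We read off $H$ from a bulk correlator. The primaries of $\mathcal T_L$ coming from $V$ are also labelled by $\mathcal E$. Place one at the center of the unit disk and another at radius $\sqrt z$. These probes are trivial in $\mathcal T_R$, so only the terms $P_0U_\theta P_0$ of Eq. (2) contribute. The vacuum OPE block of two affine primaries is an open Wilson line [10],
$$W(z,0)=1+\frac1k\int_0^z t_AJ^A+\cdots,\qquad\langle W\rangle=1 .$$
After removing the elementary powers due to the bulk OPE and the Cartan bosons, the probe correlators form the matrix
$$G(z)X=\big\langle W(z,0)\,X\,W'(\infty,1)\big\rangle,\qquad X\in\mathcal E,\tag{5}$$
where $W'$ is built from $J'$.

Let $t_A$ and $t^A$ be dual bases of $\mathfrak g$, and let $C=\sum_At_At^A$ be the Casimir on $V$. As $\eta=1-z\to0$, the boundary OPE gives
$$G=\eta^{\,H-C/\kappa}\,\mathcal Z+\text{higher levels}.\tag{6}$$
The bulk-boundary couplings are invertible because $G\to1$ as $k\to\infty$. We have used one of them to identify the light states with $\mathcal E$, and $\mathcal Z=1+O(1/k)$ is their product.

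A single current exchange between the two lines gives
$$G=1+\frac{\Xi_M}{k}\int_0^z\!dx\int_1^\infty\!\frac{dy}{(y-x)^2}=1-\frac{\Xi_M}{k}\log\eta ,$$
where
$$\Xi_M(X)=\sum_A(Mt_A)\,X\,t^A .\tag{7}$$
Comparison with Eq. (6) determines $H$ at first order. Including the second order, derived in the End Matter, we obtain
$$\boxed{\,H=\frac C\kappa-\frac{\Xi_M}{k}+\frac{\Xi_{M*M}}{k^2}+O(k^{-3})\,}\tag{8}$$
with $M*M=\frac12\sum_A\operatorname{ad}(Mt_A)\,M\operatorname{ad}(t^A)$. In particular, $\kappa H\to C-\Xi_M$.

One property of $H$ is exact. In a real basis, complex conjugation of Eq. (5) sends $\theta\to-\theta$. The Weyl element $-1$, acting on all factors at once, undoes this change. Hence $\overline H$ is similar to $H$, and the characteristic polynomial of $H$ is real.

*Stability of a collision.—* Suppose that a matrix family with real characteristic polynomial has a real eigenvalue of multiplicity $r$ at $\theta_*$. Nearby, write the corresponding factor of that polynomial as
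$$(h-m)^r+c_2(h-m)^{r-2}+\cdots+c_r .\tag{9}$$
We call $\theta_*$ a *transverse* EP of rank $r$ if the eigenvalue has a single eigenvector and $dc_2,\dots,dc_r$ are linearly independent there. This is the familiar versal unfolding of a Jordan block [11,12].

A transverse EP survives every $C^1$-small perturbation that keeps the characteristic polynomial real. Indeed, the power sums of the $r$ eigenvalues are contour integrals of the resolvent. The $c_j$ therefore stay real and change little in $C^1$. By the inverse function theorem they still have a common zero near $\theta_*$, with independent differentials. The eigenvector there is still unique, since a nonzero minor remains nonzero.

It is thus enough to find a transverse EP of $\Xi_M$. The full $H$ then has one for all sufficiently large $k$. On the Jordan block, $H=h_*+\mathcal N$ with $\mathcal N^{r-1}\ne0$, and Eq. (6) contains
$$\eta^{\,h_*-C/\kappa}\,\frac{(\log\eta)^{r-1}}{(r-1)!}\,\mathcal N^{r-1}\mathcal Z .\tag{10}$$
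Since $\mathcal Z$ is invertible, this logarithm appears in at least one bulk two-point function.

*The rank-two collision in closed form.—* Take $n=1$ and the three-dimensional representation, for which $C=1$. Write $a=M_\epsilon$ and $b=M_{2\epsilon}$. On the projectors onto the weights $(0,\epsilon,-\epsilon)$, the matrix elements derived in the End Matter give
$$C-\Xi_M=\begin{pmatrix}1&-\bar a/2&-a/2\\ a/2&1/2&-b\\ \bar a/2&-\bar b&1/2\end{pmatrix}.\tag{11}$$
At $\theta=0$ the weights are $(0,\frac12,\frac32)/\kappa$. For $k=2$ these are the weights $0,\frac17,\frac37$ of Ref. [4].

Set $N=2$, $k_1=k_2$ and $\theta_{1,2}=\pm\lambda/2$, so that $\lambda$ is the modulus of Ref. [4]. Then $a=\cos\frac\lambda2$ and $b=\cos\lambda$. The state odd under $\epsilon\to-\epsilon$ decouples, with $\kappa h=\frac12+\cos\lambda$ at leading order. The other two have
$$\kappa h_\pm=\frac34-\frac{\cos\lambda}2\pm\frac12\sqrt{\cos^2\lambda-\frac34}\,.\tag{12}$$
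The discriminant has simple zeros at $\lambda=\pi/6$ and $5\pi/6$, where the off-diagonal entries are nonzero. Both points are transverse EPs, and the pair is complex between them.

The second-order term of Eq. (8) places the first collision at
$$\lambda_*=\frac\pi6+\frac{5(3-\sqrt3)}{24\,\kappa}+O(\kappa^{-2}),\qquad h_*=\frac{3-\sqrt3}{4\kappa}-\frac{3+2\sqrt3}{96\,\kappa^2}+O(\kappa^{-3}).\tag{13}$$
For the neutral probe, the leading coefficient of the logarithm is $\mathcal N_{00}=(1+\sqrt3)/4\kappa$.

The level $k=2$ lies outside the controlled regime, but the comparison is instructive:

| | $\lambda_*/\pi$ | $h_*$ | coefficient of $\log\eta$ |
|---|---|---|---|
| Our formulas at $\kappa=7/2$ | 0.191 | 0.0851 | 0.195 |
| Numerical values of Ref. [4] | 0.231 | 0.0848 | 0.232 |

The second EP has no counterpart in the $k=2$ data.

*A triple collision from two moduli.—* With three factors, $a$ and $b$ can have independent phases, and all three states mix. In the variable $\xi=\kappa h-\frac12$, the characteristic polynomial of Eq. (11) is
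$$\xi^3-\tfrac12\xi^2+\left(\tfrac12|a|^2-|b|^2\right)\xi+\tfrac12\left(|b|^2-\operatorname{Re}\bar a^2b\right).$$
It has a triple root, necessarily $\xi=\frac16$, precisely when
$$|a|^2-2|b|^2=\frac16,\qquad \operatorname{Re}\bar a^2b-|b|^2=\frac1{108}.\tag{14}$$

Choose levels in the ratio $2:1:1$ and angles $(\psi,\phi,-\phi)$. In the End Matter we prove that Eq. (14) has a solution with $\frac7{12}<\cos^2\phi<\frac35$, and that it is a transverse EP. For all sufficiently large levels in this ratio, the two-dimensional conformal manifold therefore contains a rank-three point. Its weight is $h_*=\frac2{3\kappa}+O(\kappa^{-2})$, and a bulk correlator contains $\log^2\eta$.

*Logarithmic multiplets of every rank.—* We now establish the general statement.

*For every $r\ge2$ and all sufficiently large $k$, one can choose $N\le4r(r+1)+1$ levels with sum $k$ such that the interface (2) with $n=r$ has a transverse EP of rank $r$ at real moduli. The same conclusion holds for $\mathcal T_R=\widehat{\mathfrak g}_1^{\otimes k}/\widehat{\mathfrak g}_k$.*

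Take $V=\mathfrak g$, and for the moment treat the overlaps as free real parameters,
$$M_{\pm\epsilon_i}=a_i,\qquad M_{\pm2\epsilon_i}=b_i,\qquad M_{\pm\epsilon_i\pm\epsilon_j}=g_{ij}.$$
Split the indices into $\mathsf T=\{i\ge2:\ r-i\text{ even}\}$ and its complement $\mathsf D$, which contains $1$. Define a base point $M^0$ by
$$a_i=g_{ij}=0,\qquad b_i=-\tfrac{11}{14}\ \ (i\in\mathsf D),\qquad b_i=-\tfrac27\ \ (i\in\mathsf T).\tag{15}$$
Here $\Xi_M$ is diagonalizable, and its eigenvalue $-\frac27$ has multiplicity exactly $r$. There is one eigenvector $e_i$ for each index. It is built from an odd doublet of the $i$-th $\mathfrak{sl}(2)$ if $i\in\mathsf D$, and from an even triplet if $i\in\mathsf T$.

Deform the base point by a small parameter $\tau$:
$$\delta b_i=\tau^2\beta_i,\qquad a_l=\tau,\quad g_{1l}=\tau\gamma_l\ \ (l\in\mathsf T),\qquad g_{1j}=\tau^2\gamma_j\ \ (j\in\mathsf D\setminus\{1\}).\tag{16}$$
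On the $r$ resonant states, $\Xi_M$ becomes $-\frac27+\tau^2K+O(\tau^3)$. The End Matter verifies the multiplicity and computes $K$. Its diagonal entries $\delta_i$ can be chosen freely through the $\beta_i$. Its only off-diagonal entries lie in the first row and column, and their products are
$$\pi_i\equiv K_{1i}K_{i1}=\begin{cases}\gamma_i^2,&i\in\mathsf D\setminus\{1\},\\[2pt]-\frac{400}9\gamma_i^2,&i\in\mathsf T.\end{cases}\tag{17}$$

A matrix of this shape has the characteristic polynomial
$$\det(x-K)=\prod_{i\ge2}(x-\delta_i)\left[x-\delta_1-\sum_{i\ge2}\frac{\pi_i}{x-\delta_i}\right].\tag{18}$$
We prescribe its roots by partial fractions, as in the classical inverse problem for bordered diagonal matrices [13]. Fix $\delta_i=i$ for $i\ge2$. Then Eq. (18) equals $x^r$ when
$$\delta_1=-\sum_{i=2}^ri,\qquad \pi_i=-\frac{(-1)^{r-i}\,i^{\,r}}{(i-2)!\,(r-i)!}.\tag{19}$$
These signs are exactly the ones available in Eq. (17), so Eq. (19) is attained with real nonzero $\gamma_i$.

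At this point $K$ has a single eigenvector, because its minor $\prod_{i\ge2}\delta_i$ is nonzero. Moreover, Eq. (18) is an affine bijection from $(\delta_1,\pi_2,\dots,\pi_r)$ to monic polynomials of degree $r$. The EP is therefore transverse. Applying the stability argument to $K+O(\tau)$, we find that $\Xi_M$ has transverse EPs of rank $r$ arbitrarily close to $M^0$.

It remains to realize these overlaps by real angles. The End Matter shows that, for suitable $N\le4r(r+1)+1$ and $p_s>0$, the map $\theta\mapsto M$ of Eq. (4) is a submersion at a preimage of $M^0$. Fixing a small $\tau$ thus gives a transverse EP in the variables $\theta$. Now choose integer levels with $k_s/k\to p_s$. A second use of stability absorbs both this rounding and all $1/k$ corrections.

Finally, divide $k$ level-one factors into groups of sizes $k_s$, and give each group a common angle. Both $J$ and $J'$ then lie in $\bigotimes_s\widehat{\mathfrak g}_{k_s}$, so Eq. (5) is unchanged. This gives the second assertion.

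Transversality also determines how the operators behave around the collision. Every small real polynomial of the form (9) occurs, for some $m$, at nearby real moduli. Along a path with $c_r=-\varepsilon$ and all other $c_j=0$, the weights split as
$$h_j=m+\varepsilon^{1/r}e^{2\pi\mathrm ij/r},\qquad j=1,\dots,r.\tag{20}$$
Every division into real weights and conjugate pairs occurs nearby. Furthermore, any small braid of $\lfloor r/2\rfloor$ roots in the upper half-plane defines a loop of real polynomials, which lifts to a closed loop of moduli. For $r\ge4$, loops in the *real* conformal manifold therefore realize every permutation of these conjugate pairs.

*Discussion.—* The logarithms found here originate in the odd roots of $\mathfrak g$. For a compact Lie algebra, Eq. (7) is Hermitian with respect to $\operatorname{Tr}X^\dagger Y$ and has no Jordan blocks. Odd roots reverse the relative sign of two opposite transitions, as seen in Eqs. (11) and (17).

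There are two simpler ways to produce large Jordan blocks, and both differ from ours. Stacking $r-1$ decoupled rank-two interfaces gives a block of rank $r$. However, for $r\geq3$ it is one of several blocks among $2^{r-1}$ degenerate states, and the weights split only by sums of square roots. Twisting by a non-semisimple automorphism also gives logarithms [14], but requires leaving the compact symmetry group. In our case $\mathfrak g$ is simple, and $U_\theta$ is diagonalizable with eigenvalues of modulus one.

Our argument does not estimate how large $k$ must be for a given rank. In particular, the EPs in the two models of Ref. [4] still rest on numerical evidence. We also do not decide whether the model with three level-one factors suggested there has a triple point.

Related work treats complexified conformal manifolds [15], non-unitary free-field interfaces [16] and holographic boundaries with imaginary sources [17]. A Jordan block of length three was recently found for a free scalar with two interfaces at complex conjugate couplings [18]. Those constructions make the couplings of a unitary theory complex, whereas ours keeps the moduli real and compact.

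---

## End Matter

*Matrix elements.—* Let $\sigma_\alpha=+1$ for even roots and $-1$ for odd roots. The root generators obey
$$t_\alpha t^\alpha-\sigma_\alpha t^\alpha t_\alpha=\sigma_\alpha H_\alpha ,$$
where $H_\alpha$ acts on the weight $\nu$ by $(\alpha,\nu)$. Let $\rho_\alpha(\nu)$ be the eigenvalue of $t_\alpha t^\alpha$ at the weight $\nu$ of an $\alpha$-string. Then
$$\rho_\alpha(\nu)=\sigma_\alpha\left[(\alpha,\nu)+\rho_\alpha(\nu+\alpha)\right],\tag{E1}$$
with $\rho_\alpha=0$ above the top of the string. If $X$ acts on the weight $\nu$ by $x_\nu$, Eq. (7) becomes
$$(\Xi_MX)_\nu=(\nu,\nu)\,x_\nu+\sum_\alpha M_\alpha\,\rho_\alpha(\nu)\,x_{\nu-\alpha}.\tag{E2}$$
For the three-dimensional representation, $\rho_\epsilon(\epsilon)=-\frac12$, $\rho_\epsilon(0)=\frac12$ and $\rho_{2\epsilon}(\epsilon)=1$. This gives Eq. (11).

In the adjoint representation, an $\alpha$-string through zero meets $\mathfrak h$ along $H_\alpha$. Consider maps $X$ invariant under every flip $\epsilon_i\to-\epsilon_i$. Denote their values on $\pm\epsilon_i$, $\pm2\epsilon_i$, $H_{\epsilon_i}$ and $\pm\epsilon_i\pm\epsilon_j$ by $d_i$, $u_i$, $v_i$ and $w_{ij}$, respectively. Then $\Xi_M$ acts by
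$$\begin{aligned}
d_i'&=(\tfrac12+b_i)d_i+a_i(u_i+\tfrac12v_i)+\sum_{j\ne i}(g_{ij}d_j+a_jw_{ij}),\\
u_i'&=2u_i+2b_iv_i-a_id_i+2\sum_{j\ne i}g_{ij}w_{ij},\\
v_i'&=4b_iu_i-a_id_i+2\sum_{j\ne i}g_{ij}w_{ij},\\
w_{ij}'&=(1+b_i+b_j)w_{ij}-\tfrac12(a_id_j+a_jd_i)+g_{ij}\left(u_i+u_j+\tfrac12v_i+\tfrac12v_j\right)\\
&\quad+\sum_{m\ne i,j}(g_{jm}w_{im}+g_{im}w_{jm}).
\end{aligned}\tag{E3}$$
At $M=1$ every row sums to the adjoint Casimir $2n+1$, as it must.

*Second order in $1/k$.—* We organize the diagrams as for the cusp anomalous dimension in gauge theory [19]. Put $\ell=-\log\eta$. At order $k^{-2}$, the terms of Eq. (5) quadratic in $M$ are the ladder and the crossed double exchange. Their integrals add up to $\ell^2/2$. The crossed integral is
$$\int_{0<x_1<x_2<z}\ \int_{1<y_1<y_2}\frac{d^2x\,d^2y}{(y_1-x_1)^2(y_2-x_2)^2}=\ell-\operatorname{Li}_2(z),\tag{E4}$$
as one finds by integrating over $x_1$ and $y_2$ first.

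The ladder has group factor $\Xi_M^2$. With graded brackets and signs understood, the ladder factor minus the crossed factor is
$$\tfrac12\sum_{A,B}[Mt_A,Mt_B]\,X\,[t^B,t^A]=\Xi_{M*M}(X).$$
The equality uses the invariance of $\sum_Bt_B\otimes t^B$.

The remaining diagrams contain either one exchange and one self-contraction, or a three-current vertex. They are linear in $M$. Their group factors reduce to multiples of $\Xi_M$ through the Casimirs of $V$ and $\mathfrak g$. By Eq. (6), their coefficient is at most linear in $\ell$. Hence
$$G\big|_{k^{-2}}=\tfrac12\ell^2\,\Xi_M^2+\ell\left(\zeta\,\Xi_M-\Xi_{M*M}\right)+O(1),$$
where $\zeta$ does not depend on $\theta$. The first-order term was a pure logarithm, so $\mathcal Z=1+O(k^{-2})$. The coefficient of $\ell$ is therefore the second-order term of $C/\kappa-H$.

At $\theta=0$, the Knizhnik–Zamolodchikov equation [20] gives $H=(C-\Xi_1)/\kappa$ exactly. Since $1*1=h^\vee$, this fixes $\zeta=0$ and establishes Eq. (8).

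For $n=1$ and real $a,b$, we can evaluate $M*M$ as one half of Eq. (E3) applied to $(d,u,v)=(a,b,1)$. Its components on $\epsilon$, $2\epsilon$ and $\mathfrak h$ are
$$\tfrac12a+ab,\qquad 2b-\tfrac12a^2,\qquad 2b^2-\tfrac12a^2 .$$
For $a=\cos\frac\lambda2$ and $b=\cos\lambda$, the even block of $\kappa H$ becomes, up to $O(\kappa^{-2})$,
$$\begin{pmatrix}1&-\tilde a\\ \tilde a/2&1-\tilde s\end{pmatrix},\qquad \tilde a=a+\frac{a(1-b)}\kappa,\qquad \tilde s=\frac12+b+\frac{(1-b)(9+8b)}{8\kappa}.\tag{E5}$$
The first collision occurs at $\tilde s=\sqrt2\,\tilde a$, with $\kappa h_*=1-\tilde s/2$. Expanding about $\lambda=\pi/6$ gives Eq. (13).

*A check at finite level.—* The branch starting at $h=0$ can be computed independently at small $\lambda$, for any $k$. Conjugation by $U_\theta$ perturbs a line by $\frac\lambda{2\pi}\int(Q_+-Q_-)$, where $Q_\pm$ is the current $J^z_1-J^z_2$ on its two sides. The lowest defect-changing operator then has weight $\frac12(\lambda/2\pi)^2$ times the two-point coefficient of $Q_+-Q_-$.

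That coefficient is $k(1-R)$, where $R$ is the ratio of the eigenvalues of the line on the adjoint and vacuum modules. On spin $j$, the eigenvalue is proportional to $2\cos[(4j+1)\vartheta]-1$, with $\vartheta=\pi/2\kappa$. Thus
$$h_-=\frac{k\lambda^2}{4\pi^2}\,\frac{\cos\vartheta-\cos5\vartheta}{2\cos\vartheta-1}+O(\lambda^4).\tag{E6}$$
At large level this is $\frac{3\lambda^2}{4\kappa}\left(1-\frac3{2\kappa}+\cdots\right)$, in agreement with both orders of Eq. (E5). At $k=2$ it is $0.9505\,(\lambda/\pi)^2$. The data plotted in Ref. [4] give $h=9.508\times10^{-5}$ at $\lambda/\pi=0.01$.

*Location of the triple point.—* For the levels and angles of the main text,
$$a=\tfrac12(e^{\mathrm i\psi}+\cos\phi),\qquad b=\tfrac12(e^{2\mathrm i\psi}+\cos2\phi).$$
Take $0<\phi,\psi<\pi/2$, and set $x=\cos^2\phi$, $v=\cos^2\psi$ and $y=\sqrt{xv}$. Then
$$\begin{gathered}4|a|^2=1+x+2y,\qquad |b|^2=(1-x)^2+(2x-1)v,\\ 4\operatorname{Re}\bar a^2b=(1-x)^2+(3x-1)v+2xy.\end{gathered}$$
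Treat $y$ temporarily as independent. Equation (14) is then a nonsingular linear system for $(v,y)$, with solution
$$v=\frac{-8x^3+20x^2-\frac{41}3x+\frac{82}{27}}{16x^2-13x+3},\qquad y=4(1-x)^2+4(2x-1)v-\frac x2-\frac16 .\tag{E7}$$

We need a simple zero of $f(x)=y-\sqrt{xv}$. At $x=\frac7{12}$ we have $v=\frac{61}{186}$ and $y>0.45>\sqrt{xv}$. At $x=\frac35$ we have $v=\frac{1043}{3240}$ and $y<0.435<\sqrt{xv}$. Hence $f$ vanishes in between.

On this interval, the numerator and denominator of $v$ are increasing, and so are their derivatives. Their endpoint values give $0.29<v<0.36$ and $-0.9<v'<0.1$. It follows that $y'<-0.7$ and $(\sqrt{xv})'>-0.4$, so $f'<0$. The two conditions (14) therefore have independent differentials in $(\phi,\psi)$. So do $c_2$ and $c_3$, which are related to them by an invertible affine map.

Finally, the lower-right $2\times2$ minor of $C-\Xi_M-\frac23$ equals $\frac1{36}-|b|^2$. It is nonzero because $|b|^2>(1-x)^2>\frac4{25}$. The eigenvector is thus unique.

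*The resonant states.—* At $a_i=g_{ij}=0$, the operator $\Xi_M$ involves only the $r$ commuting long-root $\mathfrak{sl}(2)$ subalgebras. Under them, $\mathfrak g$ splits into doublets, triplets and bi-doublets. By Eq. (E2), $\Xi_M$ is diagonalizable on the whole of $\mathcal E$, with the following spectrum:

| Block | Eigenvalues | Values at $M^0$, multiplied by 14 |
|---|---|---|
| Doublet $i$ | $\frac12\pm b_i$ | $\mathsf D$: $-4,\,18$; $\ \mathsf T$: $3,\,11$ |
| Triplet $i$ | $2,\ 1\pm\sqrt{1+8b_i^2}$ | $\mathsf D$: $28,\,14\pm2\sqrt{291}$; $\ \mathsf T$: $28,\,-4,\,32$ |
| Bi-doublet $ij$ | $1\pm b_i\pm b_j$ | $-8,\,-1,\,6,\,7,\,14,\,21,\,22,\,29,\,36$ |
| Off-diagonal maps of $\mathfrak h$ | $0$ | $0$ |

The eigenvalue $-\frac27$ thus occurs exactly once for each index.

Let boldface letters denote unit vectors in the coordinates of Eq. (E3). Below, $l\in\mathsf T$ and $j\in\mathsf D\setminus\{1\}$. The resonant states are
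$$e_1=\mathbf d_1,\qquad e_j=\mathbf d_j,\qquad e_l=\mathbf u_l+4\mathbf v_l .$$
The spectral projector $\Pi$ onto them assigns the coefficients $d_1$, $d_j$ and $(u_l+2v_l)/9$, respectively.

Write the deformation (16) as $\Xi_M=\Xi_{M^0}+\tau Y_1+\tau^2Y_2$. Equation (E3) gives
$$Y_1e_1=\sum_l\left(\gamma_l\mathbf d_l-\tfrac12\mathbf w_{1l}\right),\qquad Y_1e_j=-\tfrac12\sum_l\mathbf w_{jl},\qquad Y_1e_l=3\mathbf d_l+3\gamma_l\mathbf w_{1l}.$$
In particular $\Pi Y_1\Pi=0$. Finite-dimensional perturbation theory [21] then gives
$$K=\Pi Y_2\Pi+\Pi Y_1\left(-\tfrac27-\Xi_{M^0}\right)^{-1}Y_1\Pi ,$$
with a real remainder that is analytic in $(\tau,\beta,\gamma)$.

The inverse acts as $-2$ on $\mathbf d_l$, and as $-\frac{14}3$ on $\mathbf w_{1l}$ and $\mathbf w_{jl}$. The return amplitudes are
$$\Pi Y_1\mathbf d_l=\gamma_le_1-\tfrac13e_l,\qquad \Pi Y_1\mathbf w_{1l}=e_1+\tfrac23\gamma_le_l,\qquad \Pi Y_1\mathbf w_{jl}=e_j .$$
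The only nonzero entries of $K$ are therefore
$$\begin{gathered}
K_{1j}=K_{j1}=\gamma_j,\qquad K_{1l}=-20\gamma_l,\qquad K_{l1}=\tfrac{20}9\gamma_l,\\
K_{11}=\beta_1+\tfrac73|\mathsf T|-2\sum_l\gamma_l^2,\qquad K_{jj}=\beta_j+\tfrac73|\mathsf T|,\qquad K_{ll}=\tfrac{16}9\beta_l+2-\tfrac{28}3\gamma_l^2 .
\end{gathered}\tag{E8}$$
This proves Eq. (17) and shows that the diagonal can be chosen freely.

*Overlaps from real moduli.—* On the $r$-torus, define
$$F(\varphi)=(e^{\mathrm i\alpha\cdot\varphi})_{\alpha>0}\in\mathbb R^{D},\qquad D=2r(r+1).$$
Equation (4) reads $M=\sum_sp_sF(\theta_s)$. Distinct characters of a torus are linearly independent, so the image of $F$ lies in no affine hyperplane.

The point $M^0$ is the average of $F$ against the probability density
$$\prod_{i=1}^r\frac1{2\pi}\,\frac{1-b_i^2}{1-2b_i\cos2\varphi_i+b_i^2},\tag{E9}$$
with $b_i$ as in Eq. (15). This density is strictly positive. If $M^0$ lay on a supporting hyperplane of the convex hull of the image, the entire image would lie on that hyperplane. Hence $M^0$ is an interior point of the hull.

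The tangent vectors of $F$ span $\mathbb R^D$, since a linear functional annihilating all of them would be constant on the image. Choose $D$ points $\theta_s$ whose tangent spaces already span, and give each a weight $p_s=\varepsilon$. For small $\varepsilon>0$, the point
$$\frac{M^0-\varepsilon\sum_{s\le D}F(\theta_s)}{1-D\varepsilon}$$
is still in the hull. By Carathéodory's theorem, it is a convex combination of at most $D+1$ further values of $F$.

We obtain $M^0=\sum_sp_sF(\theta_s)$ with positive weights and $N\le2D+1=4r(r+1)+1$. The first $D$ points make $\theta\mapsto M$ a submersion there, as required.
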